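\documentclass[12pt]{amsart}
\usepackage{amsfonts,amsmath,amssymb}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\newtheorem*{cor}{Corollary}
\newtheorem*{main}{Main Theorem}
\newtheorem*{GP}{Gross--Prasad Theorem}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\SO}{SO}
\DeclareMathOperator{\Or}{O}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\Mp}{Mp}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ind}{Ind}
\DeclareMathOperator{\tr}{tr}
\newcommand\Q{{\bf Q}}
\newcommand\Z{{\bf Z}}
\newcommand\C{{\bf C}}
\newcommand\cO{{\mathcal O}}
\newcommand\cV{{\mathcal V}}
\newcommand\eps{\varepsilon}

\begin{document}

\title[Realizing representations over their character fields]
{Realizing representations of $p$-adic classical groups over their
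character fields}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $p$ be odd. We show that every irreducible smooth representation of a
$p$-adic orthogonal group of rank less than $p$ can be realized over the
field generated by its character. For the symplectic and metaplectic groups
of rank less than $p$, it is enough to adjoin $\sqrt p$ and $\sqrt{-p}$ to
this field.
\end{abstract}

\maketitle

\section{Introduction}
We prove that the irreducible representations of the orthogonal, symplectic
and metaplectic groups over a finite extension $F$ of $\Q_p$ can be realized
over nearly the smallest fields that their characters allow, provided $p$ is
odd and larger than the rank of the group. A smooth representation $\pi$ on a
complex vector space $\cV$ is \emph{realized over} $K\subseteq\C$ if there is
an invariant $K$-subspace $\cV_0$ with $\cV=\cV_0\otimes_K\C$. For irreducible
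$\pi$, such a field contains the character field $\Q(\pi)$, which is generated
by the traces of the rational-valued Hecke operators.

In response to a question of D.~Prasad [P1], Cliff and McNeilly [CM] realized
the Weil representation over $\Q(\sqrt p,\sqrt{-p})$. Trias [T] has since
determined its fields of definition precisely, and has shown that the theta
correspondence is rational. These results raise the question of which other
representations are realized over a given field. For general linear groups
the character field always suffices [C], and their inner forms are treated by
Suzuki [S]. Signs of self-dual representations, which concern realization over
the real numbers, are studied in [P2] and [PR], and for finite classical groups
in [G]. For a representation with a Whittaker model one can adjoin the
$p$-power roots of unity and use uniqueness of the model. We know of no earlier
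result which covers all irreducible representations of the groups below.

\begin{main}
Let $p$ be odd and $p>n$.

{\rm(i)} If $V$ is a quadratic space over $F$ of dimension at most $2n+1$,
then every irreducible smooth representation $\pi$ of $\Or(V)$ is realized
over $\Q(\pi)$.

{\rm(ii)} Every irreducible smooth representation $\pi$ of $\Sp(2n,F)$, or of
its metaplectic double cover, is realized over $\Q(\pi)(\sqrt p,\sqrt{-p})$.
\end{main}

Thus the field which works for the Weil representation works for every
irreducible representation whose character it contains. Some enlargement of
$\Q(\pi)$ is necessary in (ii). The faithful character of degree $4$ of
$\SL(2,{\bf F}_5)$ is rational and has Schur index $2$, and the same is true of
the representation of $\SL(2,\Q_5)$ compactly induced from it. For odd $p\le n$
our proof covers only certain representations, including those of $\Or(V)$
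with tamely ramified parameter, and the general case remains open.

We outline the argument. The obstruction to realizing $\pi$ over
$K\supseteq\Q(\pi)$ is a class $[\pi]$ in the Brauer group of $K$. If $\pi'$
occurs exactly once in the restriction of $\pi$ to a subgroup, and both
characters take values in $K$, then
\begin{equation*}
[\pi]=[\pi'].\tag{I}
\end{equation*}
This is the Brauer class version of Prasad's method for signs [P2]. The
Gross--Prasad theorem supplies such a pair $(\pi,\pi')$ for each symplectic
parameter $\phi$ and orthogonal parameter $\phi'$, and describes it by root
numbers. Write $c(\phi,\phi')$ for the common class. It follows from (I) that
\begin{equation*}
c(\phi_1,\phi')=c(\phi_2,\phi')\tag{II}
\end{equation*}
whenever $\phi_1$ and $\phi_2$ have the same root numbers against the summands
of $\phi'$, and likewise with the two sides exchanged.

The difficulty is to simplify the parameters by (II) without enlarging $K$. For
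each irreducible summand $\rho$ we need a simpler, Galois-stable parameter whose
root number against $\rho$ is $-1$. In the main case $\rho$ is described by an
element $\beta$ of a tame extension of $F$. To a polynomial $f$ we attach a
Galois-stable parameter $\delta_f$, whose root number against $\rho$ is
\begin{equation*}
\omega\bigl(f(\beta^{p-1})\bigr)\tag{III}
\end{equation*}
for a certain quadratic character $\omega$. We then descend on the degree of
$f$, as in Milnor's computation of symbols over a rational function field. This
proves (i), and (ii) follows from (i) by the theta correspondence and [CM].

\section{Preliminary remarks on Brauer classes and parameters}

Throughout, $p$ is odd, $q$ is the order of the residue field of $F$, $\varpi$
is a prime element, and $\nu$ is the absolute value. We identify characters of
$F^*$ with characters of the Weil group $W_F$.

Let $\pi$ be an irreducible representation of one of our groups $G$, and let
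$K\supseteq\Q(\pi)$. If $J$ is a compact open subgroup with $\pi^J\ne0$, the
$K$-span of the double cosets of $J$ acts on $\pi^J$ through a central simple
$K$-algebra. Its Brauer class $[\pi]$ is independent of $J$, and vanishes
exactly when $\pi$ is realized over $K$. If $m$ is the index of $[\pi]$, there
is a simple $K[G]$-module $X$ with $X\otimes\C\simeq\pi^m$, and $D=\End_G(X)$ is
a division algebra of degree $m$. We have
$[\pi\boxtimes\pi']=[\pi]+[\pi']$ and $[\pi^\vee]=-[\pi]$.

\begin{lemma}\label{brauer}
Let $\pi$ and $\pi'$ be irreducible, with character fields in $K$.

{\rm(i)} Let $M$ be realized over $K$. If $\dim\Hom_G(M,\pi)=1$, or if $M$ has
finite length and $\pi$ occurs in it once, then $[\pi]=0$.

{\rm(ii)} If $\pi'$ is a representation of $H\subseteq G$ and
$\dim\Hom_H(\pi,\pi')=1$, then $[\pi]=[\pi']$.

{\rm(iii)} If $\pi$ is the unnormalized parabolic induction of
$\chi\boxtimes\pi'$, where $\chi$ is a $K$-valued character, then $[\pi]=[\pi']$.
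\end{lemma}
\begin{proof}
(i) In the first case $\Hom_G(M_K,X)$ is a $D$-space of dimension $m$ over $K$,
so $m^2$ divides $m$. In the second case $X$ is a composition factor of $M_K$, so
$m\le1$.

(ii) The space $\Hom_H(X,X')$ has dimension $mm'$ over $K$. It is a module for
$D'\otimes D^{\rm op}$, which has degree $mm'$, so this algebra is split.

(iii) The module induced from $\chi\boxtimes X'$ is a $K$-form of $\pi^{m'}$.
Its endomorphism algebra contains $D'$, and equals it by dimension.
\end{proof}

Representations of $\Or(V)$ are self-dual [MVW, Ch.~4], so their classes are
killed by $2$. An extension of $K$ of odd degree therefore detects them. If
$\dim V$ is odd, then $\Or(V)=\SO(V)\times\{\pm1\}$ and we may scale $V$ to have
discriminant $1$. Until Section 7 our groups are $\SO(V)$, with $\dim V$ odd and
discriminant $1$, and $\Or(V')$, with $\dim V'$ even.

A \emph{parameter} is a symplectic or orthogonal representation of
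$W_F\times\SL(2,\C)$. We write $\phi$ for a symplectic parameter and $\phi'$ for
an orthogonal one. They belong to $\SO(V)$ and $\Or(V')$ respectively. An
irreducible representation is \emph{good} for a parameter if it is self-dual of
the same type. It then has the form $\rho S_a=\rho\boxtimes S_a$, where $\rho$
is a self-dual irreducible representation of $W_F$ and $S_a$ has dimension $a$.
We identify an essentially square-integrable representation $\Delta$ of
$\GL(k,F)$ with its parameter.

We use the following properties of the local Langlands correspondence ([A], [M],
[I], [AG], [CZ], [MW]). These, and hence our theorem, rest on Arthur's
endoscopic classification.

(L1) Each irreducible $\pi$ has a standard representation
\begin{equation}\label{std}
\Delta_1\times\cdots\times\Delta_k\rtimes\pi_0 ,
\end{equation}
in which it occurs once. Here no $\Delta_i$ is good, and $\pi_0$ is a summand of
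a representation induced from good $\Delta$'s and a discrete series. Permuting
or dualizing the $\Delta_i$ does not change the semisimplification. The matrix of
multiplicities of irreducible representations in standard ones is unitriangular.
The parameter of a representation is obtained from that of the discrete series
by adding $\Delta\oplus\Delta^\vee$ for each $\Delta$ used.

(L2) The general linear factors in the cuspidal support of a discrete series
$\pi$ are twists of self-dual representations by powers of $\nu^{1/2}$. The
parameter of $\pi$ is the sum of those good $\Delta$ for which $\Delta\rtimes\pi$
is irreducible.

(L3) A parameter is \emph{generic} if its adjoint $L$-function is holomorphic at
$1$. Its standard representations are then irreducible. The representations
with generic parameter $\phi$, of the groups $\SO(V)$, are labelled
$\pi(\phi,\eta)$, where $\eta$ runs over the $\Z/2$-valued functions on the set
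of good summands of $\phi$. Those with generic parameter $\phi'$, of the groups
$\Or(V')$ of discriminant $\det\phi'$, are labelled up to a twist by $\det$ as
$\pi(\phi',\eta')$, where now $\eta'$ is taken modulo the function $\dim$. The
label of \eqref{std} is that of $\pi_0$. We normalize the labels as in
[GGP, \S17].

For irreducible $x$ symplectic and $y$ orthogonal, define
$e(x,y)=e(y,x)\in\Z/2$ by
$$(-1)^{e(x,y)}=\eps(x\otimes y)\,\det y(-1)^{\dim x/2}\,u(x)^{\dim y}.$$
Here $\eps$ is the root number, and $u(\rho S_a)$ is $\det\rho(-1)^{a/2}$ for $a$
even and $1$ for $a$ odd. Extend $e$ biadditively to parameters, ignoring the
summands which are not good. Neither these summands nor the factor $u$ affects
the following theorem, proved in [AGRS], [W] and [MW]. We embed $\Or(V')$ in
$\SO(V)$ by $g\mapsto g\oplus\det g$, when $V'\subset V$ has codimension one.

\begin{GP}
Let $\phi$ and $\phi'$ be generic and of the same dimension. There is exactly one
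pair $(\pi,\pi')$ with these parameters, on groups $\SO(V)\supset\Or(V')$, for
which $\Hom_{\Or(V')}(\pi,\pi')\ne0$. This space has dimension one, and the labels
are
$$\eta=e(\,\cdot\,,\phi'),\qquad \eta'=e(\phi,\,\cdot\,).$$
\end{GP}

The sources state this for $\SO(V')$. The form above follows by Frobenius
reciprocity.

For a self-dual irreducible $x=\rho S_a$ put $x^*=\rho S_{a-1}\oplus\rho S_{a+1}$,
where $S_0=0$. This is a parameter of the opposite type, of dimension $2\dim x$.

\begin{lemma}\label{table}
If $\rho S_a$ and $\rho'S_b$ have opposite types, then
$$e(\rho S_a,\rho'S_b)=\begin{cases}
\min(a,b),&\text{if $\rho\simeq\rho'$;}\\
e(\rho,\rho'),&\text{if $a$ and $b$ are odd;}\\
0,&\text{otherwise.}\end{cases}$$
In particular, if $x$ and $y$ are irreducible and of the same type, then
$e(y,x^*)=1$ exactly when $y\simeq x$.
\end{lemma}
\begin{proof}
Put $U=\rho\otimes\rho'$. Since $S_a\otimes S_b$ has $\min(a,b)$ summands,
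$$\eps(\rho S_a\otimes\rho'S_b)=\eps(U)^{ab}
\det(-{\rm Fr}\mid U^{I})^{ab-\min(a,b)},$$
where $I$ is the inertia group. The eigenvalues of Frobenius on $U^I$ are distinct
and stable under inversion, and $1$ is among them exactly when $\rho\simeq\rho'$.
So the determinant is $-1$ in that case and $1$ otherwise.

If $a\equiv b\bmod2$, then $U$ is symplectic and $\eps(U)=\pm1$, and the formula
follows. Otherwise $U$ is orthogonal and $\eps(U)^{ab}=\det U(-1)^{ab/2}$. This
cancels the other two factors in the definition of $e$.
\end{proof}

\section{Action of Galois}

For $\sigma\in\Aut(\C)$ let $\kappa_\sigma={}^\sigma(\nu^{1/2})\nu^{-1/2}$, an
unramified character of order at most $2$. Regarding parameters as Weil--Deligne
representations, put
$$\sigma*\phi={}^\sigma\phi\otimes\kappa_\sigma,\qquad
\sigma*\phi'={}^\sigma\phi'.$$
For either type, $\sigma*(\rho S_a)=(\sigma*\rho)S_a$.

We can raise the dimension of a generic parameter by adding
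$\chi\oplus\chi^{-1}$, where $\chi$ is unramified. We take $\chi(\varpi)$ in
$\sqrt q\,\Q^*$ in the symplectic case and in $\Q^*$ in the orthogonal case, and
avoid finitely many values so that the parameter stays generic. We call this
\emph{padding}. It replaces $\pi$ by $\chi\rtimes\pi$, which is an unnormalized
induction with a rational character. Padding therefore commutes with $\Aut(\C)$
and preserves labels and, by Lemma \ref{brauer}(iii), Brauer classes.

\begin{lemma}\label{galois}
Let $\sigma\in\Aut(\C)$.

{\rm(i)} Up to semisimplification, $\sigma$ carries the standard representation of
$\pi$ to that of ${}^\sigma\pi$. It acts on the parameter of $\pi$ by $\sigma*$.

{\rm(ii)} We have $e(\sigma*x,\sigma*y)=e(x,y)$.

{\rm(iii)} If $\pi$ has a generic parameter and label $\eta$, then ${}^\sigma\pi$
has the label $\sigma*x\mapsto\eta(x)$.
\end{lemma}
\begin{proof}
(i) For a representation $\Delta$ of $\GL(k,F)$, the parameter of
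${}^\sigma\Delta$ is the conjugate of that of $\Delta$, twisted by
$\kappa_\sigma^{k-1}$ [H]. In an orthogonal group of degree $d$, normalized
induction from $\GL(k,F)$ involves $|\det|^{(d-k-1)/2}$. Hence
$${}^\sigma(\Delta\rtimes\pi)=(\sigma*\Delta)\rtimes{}^\sigma\pi,$$
where $\sigma*\Delta$ is formed by the rule for parameters of this group.

By the first part of (L2), $\sigma$ preserves the absolute values of the exponents
of a discrete series. By Casselman's criterion it preserves discrete series, and
by the second part of (L2) it acts on their parameters by $\sigma*$. It follows
from (L1) that $\sigma$ permutes the semisimplified standard representations, and
acts on their parameters by $\sigma*$. A unitriangular matrix admits only one
matching of rows with columns along non-zero entries. So $\sigma$ respects the
matching of irreducible with standard representations.

(ii) The root number is Deligne's constant of $x\otimes y\otimes\nu^{1/2}$, which
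commutes with $\sigma$ [D]. As $\det(x\otimes y)=1$, it does not depend on the
additive character, and we may choose one whose self-dual measure is rational.

(iii) Let $\delta$ be the sum of the $x^*$ with $\eta(x)=1$, and pad $\delta$ and
the parameter of $\pi$ to a common dimension. By Lemma \ref{table}, $\pi$ or its
twist by $\det$ belongs to the Gross--Prasad pair of these parameters. Apply
$\sigma$ to this pair, and use (i) and (ii).
\end{proof}

\section{The Fundamental Identity}

Fix $K\subseteq\C$ and let $\Gamma=\Aut(\C/K)$. We call a representation or a
parameter \emph{stable} if $\Gamma$ fixes its isomorphism class. For an irreducible
representation this means $\Q(\pi)\subseteq K$.

Let $\phi$ be stable and generic, and let $\phi'$ be stable, of any dimension. By
Lemma \ref{galois} we may define
$$c(\phi,\phi')=\bigl[\pi\bigl(\phi,e(\,\cdot\,,\phi')\bigr)\bigr].$$
Suppose $\phi'$ is generic and of even dimension. After padding, the Gross--Prasad
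pair is stable because it is unique. Lemma \ref{brauer}(ii) then gives
\begin{equation}\label{fund}
c(\phi,\phi')=\bigl[\pi\bigl(\phi',e(\phi,\,\cdot\,)\bigr)\bigr].
\end{equation}
The twist by $\det$ does not affect the right side. We obtain the following
rules, in which all parameters are stable and generic.

\begin{prop}\label{moves}
{\rm(i)} The class $c(\phi,\phi')$ is unchanged if $\phi'$ is altered without
changing $e(x,\phi')$ for any good summand $x$ of $\phi$.

{\rm(ii)} Suppose $\dim\phi'$ is even, and let $t\in\Z/2$. The class is unchanged
if $\phi$ is altered so that $e(\phi,y)$ changes by $t\dim y$ for every good
summand $y$ of $\phi'$.
\end{prop}
\begin{proof}
Part (i) follows from the definition and part (ii) from \eqref{fund}.
\end{proof}

\begin{prop}\label{chars}
If $\phi$ and $\phi'$ are sums of good representations $\chi S_a$, where the
$\chi$ are characters, then $c(\phi,\phi')=0$.
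\end{prop}
\begin{proof}
There are four characters $\chi$ with $\chi^2=1$, and every $\chi S_a$ is stable.
The even indices $a$ occur in $\phi$ and the odd ones in $\phi'$. By Lemma
\ref{table}, $e(\chi S_a,\chi'S_b)$ is $\min(a,b)$ if $\chi=\chi'$ and is $0$
otherwise. In particular we may add or remove $\chi S_b$ in $\phi'$ if $b$ exceeds
every index of $\chi$ in $\phi$. This shows that Proposition \ref{moves}(ii) with
$t=0$ also holds here when $\dim\phi'$ is odd.

We may therefore remove two equal summands, and we may replace $\chi S_a$ by
$\chi S_{a-2}$ if $a\ge2$ and $\chi S_{a-1}$ does not occur. We do so as long as
possible, and then remove the top summand of each $\chi$ if its index is odd. The
indices of $\chi$ are now $1,2,\dots,2m_\chi$, and $\dim\phi'\equiv\sum m_\chi$
modulo $2$. We use induction on $\sum m_\chi^2$.

Suppose $\sum m_\chi$ is even and positive. Remove $\chi S_{2m_\chi}$ for every
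$\chi$ with $m_\chi>0$. This is allowed by Proposition \ref{moves}(ii) with $t=1$.
Then remove the new top summands, whose indices are odd. Every positive $m_\chi$
has dropped by one.

Suppose $\sum m_\chi$ is odd, and let $m=m_{\chi_0}$ be the least of the four
numbers. Add $\chi_0S_{2m+1}$ to $\phi'$, making its dimension even. Then add
$\chi_0S_{2m+2}$ and at the same time remove $\chi S_{2m_\chi}$ for every other
$\chi$ with $m_\chi>0$. This is again a change with $t=1$. After the top odd
summands are removed, $m$ has risen by one and the other positive $m_\chi$ have
dropped by one.

If $m=0$, this lowers $\sum m_\chi^2$ unless $\sum m_\chi=1$. If $m>0$, the sum of
squares changes by at most $(2m+1)-3(2m-1)\le0$. Equality would force all four
numbers to be $1$, contrary to their sum being odd.

We are left with $\sum m_\chi\le1$. Then either the group is trivial, or
$\phi=\chi S_2$ with non-zero label. In the latter case the representation is a
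character of order at most $2$ of the compact group $\SO(3)$.
\end{proof}

\section{Wild Characters and Root Numbers}

Put $h=p-1$, and let $\mu_h\subset\Z_p^*$ be the group of $h$-th roots of unity.
In this section and the next we assume that $K$ contains the cyclotomic
$\Z_p$-extension of $\Q$. Each $\sigma\in\Gamma$ then acts on the $p$-power roots
of unity through an element of $\mu_h$.

Fix a character $\psi$ of $F$ which is trivial on the maximal ideal but not on the
integers. For a finite tame extension $E$, put $\psi_E=\psi\circ\tr_{E/F}$ and let
$U_E$ be the group of principal units. Call $b\in E^*$ a \emph{monomial} if some
power of $b$, of exponent prime to $p$, is a power of $\varpi$. Every element of
$E^*$ is congruent modulo $U_E$ to a unique monomial, its \emph{leading term}. A
sum of monomials with distinct absolute values greater than $1$ is called
\emph{polar}. Every $\gamma\in E$ differs by an integral element from a unique
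polar element $\gamma^+\in E$.

A character $\vartheta$ of the wild inertia group $P$ comes from a character of
$U_E$ for some tame $E$. If $\vartheta\ne1$, there is a unique monomial $b$ with
$|b|>1$ such that $\vartheta(1+z)=\psi_E(bz)$ whenever $|bz|\le1$. It does not
depend on $E$, and we call it the leading term of $\vartheta$.

\begin{lemma}\label{polar}
There is a $W_F$-equivariant bijection $\beta\mapsto\vartheta_\beta$ from polar
elements to characters of $P$, such that
$\vartheta_{\zeta\beta}=\vartheta_\beta^{\,\zeta}$ for $\zeta\in\mu_h$, and such
that $\vartheta_\beta\vartheta_{\beta'}^{-1}$ has the same leading term as
$\beta-\beta'$ for $\beta\ne\beta'$.
\end{lemma}
\begin{proof}
Let $b$ be a monomial with $|b|>1$. The characters of $U_{F(b)}$ with leading term
$b$ form a coset of a finite $p$-group. The stabilizer of $b$ in $W_F\times\mu_h$
acts on this coset through a group of order prime to $p$, so it has a fixed point.
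We can therefore choose characters $s(b)$ with leading term $b$, equivariantly
under $W_F\times\mu_h$. For $\beta=\sum b_i$ put $\vartheta_\beta=\prod s(b_i)$.

The assertion about leading terms is seen at the largest absolute value where
$\beta$ and $\beta'$ differ, and it implies injectivity. Surjectivity follows by
induction on the depth of a character of $U_E$.
\end{proof}

Let $\rho$ be a self-dual irreducible representation of $W_F$ with $\dim\rho>1$,
whose restriction to $P$ is a sum of characters. By the theory of admissible pairs
[BH],
\begin{equation}\label{ind}
\rho=\Ind_E^F\theta,\qquad \theta|_{U_E}=\vartheta_\beta,
\end{equation}
where $E/F(\beta)$ is unramified and the restriction of $\theta$ to the roots of
unity of order prime to $p$ is regular for $\Gal(E/F(\beta))$. The pair
$(E,\theta)$ is unique up to isomorphism. Hence $E$ has an involution $\tau$ over
$F$ with $\theta^\tau=\theta^{-1}$, and $\tau\beta=-\beta$.

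Let $E_0$ be the fixed field of $\tau$ and $\omega$ the quadratic character of
$E_0^*$ attached to $E$. The restriction of $\theta$ to $E_0^*$ is $1$ if $\rho$ is
orthogonal and $\omega$ if $\rho$ is symplectic. In the first case
$\det\rho=\omega|_{F^*}$. If $E\ne F(\beta)$, regularity shows that $\theta^2$ is
non-trivial on the roots of unity of order prime to $p$. Then $\tau$ acts
non-trivially on the residue field, so $E/E_0$ is unramified.

We give a \emph{rank} to the following self-dual irreducible representations.
\begin{itemize}
\item Characters have rank $0$.
\item A symplectic $\rho$ of the form \eqref{ind} with $\omega|_{F^*}\ne1$ has
rank $1$.
\item Any orthogonal $\rho$ with $\dim\rho>1$ and $\det\rho\ne1$ has rank $2$.
\item Let $\rho$ be of the form \eqref{ind} with $\omega|_{F^*}=1$, and suppose
that $r=[F(\beta^h):F]$ is less than $p$. Then $\rho$ has rank $2r+1$ if
$E=F(\beta)$, and rank $2r+2$ otherwise.
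\end{itemize}
Ranks are invariant under $\Gamma$. A tamely ramified $\rho$ has rank at most $2$,
since $E/F$ is then unramified.

\begin{lemma}\label{ranked}
A self-dual irreducible $\rho$ is a character or has even dimension. If
$\dim\rho<2p$, then $\rho$ has a rank.
\end{lemma}
\begin{proof}
This is clear if $\rho$ is tame. Otherwise let $\vartheta$ be an irreducible
constituent of $\rho|_P$. Since $P$ is a pro-$p$ group with $p$ odd,
$\vartheta\not\simeq\vartheta^\vee$. So the constituents occur in pairs and
$\dim\rho$ is even. If $\dim\rho<2p$, then $\dim\vartheta$ is a power of $p$ less
than $p$. Thus \eqref{ind} holds, and $r\le[E_0:F]<p$.
\end{proof}

We need two facts about root numbers. First, if $\chi$ is a character of $E^*$
with leading term $b$ and $\mu$ is a tame character, then [D, \S4]
\begin{equation}\label{twist}
\eps(\chi\mu,\psi_E(\xi\,\cdot))=\mu(b/\xi)^{-1}\eps(\chi,\psi_E(\xi\,\cdot)),
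\qquad\xi\in E^*.
\end{equation}
For a fixed representation $U$ with tame determinant one has similarly
$\eps(\chi\otimes U,\psi_E)=\det U(b)^{-1}\eps(\chi,\psi_E)^{\dim U}$ once $|b|$
is large.

Second, choose $\xi\in E^*$ with $\tau\xi=-\xi$, and put
$\psi_\xi=\psi_E(\xi\,\cdot)$. If $U$ is conjugate-orthogonal for $E/E_0$, then
$\eps(U,\psi_\xi)=1$ [GGP, \S5]. Suppose $U$ is conjugate-symplectic, and let $\mu$
be a tame character extending $\omega$. Then $U\otimes\mu$ is conjugate-orthogonal,
so
\begin{equation}\label{fq}
\eps(U,\psi_\xi)=\eps(U,\psi_\xi)/\eps(U\otimes\mu,\psi_\xi).
\end{equation}
If $E/E_0$ is unramified we may take $\mu$ unramified. For even $\dim U$ this gives
$\eps(U,\psi_\xi)=(-1)^{a(U)}$, where $a(U)$ is the Artin conductor.

Put $d=N_{E_0/F}(\xi^2)$, so that $\omega|_{F^*}$ is the Hilbert symbol
$(\,\cdot\,,d)$.

\begin{lemma}\label{formula}
Let $\rho$ be as in \eqref{ind}, and let $\delta$ be a self-dual representation of
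$W_F$ of even dimension and of the opposite type. Then
$U=\theta\otimes\delta|_{W_E}$ is conjugate-symplectic, and
$$(-1)^{e(\rho,\delta)}=\det\delta(d)\,\eps(U,\psi_\xi).$$
\end{lemma}
\begin{proof}
The first assertion holds because the signs of $\theta$ and $\delta$ are opposite.
Let $\dim\delta=2k$. The Langlands constant of $E/F$ has square $\omega(-1)$.
Inductivity and the change of additive character give
$$\eps(\rho\otimes\delta)=\omega(-1)^k\,\theta(\xi^2)^k\,
\det\delta(N_{E/F}\xi)\,\eps(U,\psi_\xi).$$
Now $N_{E/F}\xi=(-1)^{\dim\rho/2}d$. If $\rho$ is symplectic, then
$\theta(\xi^2)=\omega(-1)$. If $\rho$ is orthogonal, then $\theta(\xi^2)=1$,
$\det\delta=1$ and $\det\rho(-1)=\omega(-1)$. In both cases the formula follows
from the definition of $e$.
\end{proof}

We now construct the parameters $\delta_f$. Fix a type, and let $f\in F[Y]$ be
monic and irreducible, of degree less than $p$, with roots of absolute value
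greater than $1$. For a root $\gamma$ of $f(T^h)$, the field $L=F(\gamma)$ is tame.
Define a character $\theta_\gamma$ of $L^*$ as a product of two factors. The first
is trivial on monomials and equals $\vartheta_{\gamma^+}$ on $U_L$.

The second factor, $\mu_\gamma$, is trivial unless the type is symplectic and
$-\gamma$ is conjugate to $\gamma$. In that case it is a tame character extending
the quadratic character attached to $L/F(\gamma^2)$. If this extension is
unramified, we take the unramified quadratic character. If it is ramified, then
$\gamma$ has odd valuation, and we specify the character by
$$\mu_\gamma(\gamma)=g/\sqrt{|k|},$$
where $g$ is the standard quadratic Gauss sum of the residue field $k$ of $L$. This
is possible because $g^2/|k|$ is the Legendre symbol of $-1$. Put
$$\delta_f=\bigoplus_\gamma\Ind_{F(\gamma)}^F\theta_\gamma,$$
where $\gamma$ runs over the roots of $f(T^h)$ up to conjugacy. This is a self-dual
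representation of the chosen type and of dimension $h\deg f$.

\begin{lemma}\label{deltaf}
If $e(\rho,\delta_f)=1$ for some $\rho$, then $\delta_f$ is stable. Its good
summands have rank at most $2\deg f+2$. If the roots $\gamma$ are polar, they have
rank at most $2\deg f+1$.
\end{lemma}
\begin{proof}
If $-\gamma$ is not conjugate to $\gamma$ for one root, the same holds for all
roots. Then $\delta_f$ has the form $\delta\oplus\delta^\vee$ and
$e(\rho,\delta_f)=0$. So we may assume that $-\gamma$ is conjugate to $\gamma$.

Let $\sigma\in\Gamma$ act on the $p$-power roots of unity by $\zeta\in\mu_h$. We
claim that $\sigma*\Ind\theta_\gamma=\Ind\theta_{\zeta\gamma}$. For the first
factor of $\theta_\gamma$ this is Lemma \ref{polar}. In the symplectic case we must
also show that
$${}^\sigma\mu_\gamma\cdot(\kappa_\sigma\circ N_{L/F})=\mu_{\zeta\gamma}.$$
If $L/F(\gamma^2)$ is unramified, then $\kappa_\sigma\circ N_{L/F}=1$ and this is
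clear. Otherwise we evaluate the left side at $\zeta\gamma$. Both $\mu_\gamma(\zeta)$
and $\sigma(g)/g$ equal the Legendre symbol of $\zeta$ in $k$, and
$\kappa_\sigma(N_{L/F}\gamma)=\sigma(\sqrt{|k|})/\sqrt{|k|}$. The value is therefore
$g/\sqrt{|k|}$, as required. Since $\zeta$ permutes the roots, $\delta_f$ is stable.

A good summand of $\delta_f$ has the form \eqref{ind} with $\beta=\gamma^+$. The map
$\gamma\mapsto\gamma^+$ commutes with $W_F\times\mu_h$, so
$[F(\beta^h):F]\le\deg f$. If $\gamma$ is polar, then $\Ind\theta_\gamma$ is
irreducible and has $E=F(\beta)$.
\end{proof}

We shall use the following remark. If $\beta\ne0$ and $E=F(\beta)$, then
$E/F(\beta^h)$ is cyclic and $\tau$ is its involution. If $\lambda$ is a character
of $F(\beta^h)^*$ defining this extension, then
\begin{equation}\label{kummer}
\omega|_{F(\beta^h)^*}=\lambda^{[E_0:F(\beta^h)]}\ne1 .
\end{equation}

\begin{prop}\label{partner}
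Let $\rho$ have positive rank. There is a stable representation $\delta$ of $W_F$,
of even dimension, which is a sum of self-dual irreducible representations of the
type opposite to $\rho$ and of smaller rank, and which satisfies $e(\rho,\delta)=1$.
\end{prop}
\begin{proof}
\emph{Rank $1$.} Choose a quadratic character $\chi$ with $\chi(d)=-1$, and let
$\delta=1\oplus\chi$. By Lemma \ref{formula} it suffices to show that $\theta$ and
$\theta\cdot(\chi\circ N_{E/F})$ have the same root number for $\psi_\xi$, this
number being $\pm1$. If $\beta\ne0$, this follows from \eqref{twist}, because
$\beta/\xi$ lies in $E_0$ and so has square norm. If $\beta=0$, then $E/E_0$ is
unramified and both characters have conductor $1$. Their root numbers agree by
\eqref{fq}.

In the remaining cases we find $f$ with $e(\rho,\delta_f)=1$, and take for $\delta$
the sum of the good summands of $\delta_f$. It is stable by Lemma \ref{deltaf}, and
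has even dimension by Lemma \ref{ranked}.

\emph{Rank $2$.} Let $f=Y-b$ for a monomial $b\in F$. The roots $\gamma$ are
monomials with product $-b$. Multiplying $b$ by a large power of $\varpi^{-h}$ does
not change the fields $F(\gamma)$, so we may apply the formula following
\eqref{twist}. Since $\dim\rho$ is even and $\eps(\delta_f)^2=1$, it gives
$$(-1)^{e(\rho,\delta_f)}=\det\rho\bigl((-1)^{1+h/2}\,b\bigr).$$
Choose the square class of $b$ to make this $-1$. By \eqref{kummer} the summands of
$\delta_f$ have rank $1$.

\emph{Rank greater than $2$.} Now $\omega|_{F^*}=1$ and $\beta\ne0$. As $d$ is a
square, Lemma \ref{formula} gives $(-1)^{e(\rho,\delta_f)}=\eps(U,\psi_\xi)$ with
$U=\theta\otimes\delta_f|_{W_E}$. By Mackey's formula, $U$ is a sum of
representations induced from characters of tame extensions of $E$. On $P$ these
characters are the $\vartheta_\beta\vartheta_{\gamma^+}$. Put $y=\beta^h$ and
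$F'=F(y)$, so that $r=[F':F]$.

Suppose first that $\omega|_{F'^*}\ne1$. Every element of $F'$ is a polynomial in
$y$ of degree less than $r$, and $\omega$ is trivial on constants. So there is a
monic irreducible $f$ of degree less than $r$ with $\omega(f(y))=-1$. Its roots have
absolute value greater than $1$. For otherwise $f(y)$ would be congruent to a power
of $y$ modulo $U_E$, whereas $\omega(y)=\omega(-1)^{h/2}=1$.

Since $\deg f<r$, no $\gamma^+$ equals $-\beta$. By Lemma \ref{polar},
$\vartheta_\beta\vartheta_{\gamma^+}$ has the same leading term as $\beta+\gamma$.
The product of the $\beta+\gamma$ over all roots is $f(y)$. Now \eqref{twist},
\eqref{fq} and inductivity give
$$\eps(U,\psi_\xi)=\omega\bigl(f(y)\,\xi^{-h\deg f}\bigr)=\omega(f(y))=-1,$$
where we have used $\omega(\xi^2)=\omega(-1)=1$. This is (III). The good summands
of $\delta_f$ have rank at most $2r$.

Suppose next that $\omega|_{F'^*}=1$. By \eqref{kummer} we have $E\ne F(\beta)$, so
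$\rho$ has rank $2r+2$ and $E/E_0$ is unramified. Let $v$ be the valuation of $E$.
As $\omega=(-1)^v$, every element of $F'^*$ has even valuation. The value group of
the Kummer extension $F'(\beta)$ is generated by that of $F'$ and by $v(\beta)$, and
$E/F'(\beta)$ is unramified. Hence $v(\beta)$ is odd.

Let $f$ be the minimal polynomial of $y$. The roots $\gamma$ are polar, so the good
summands of $\delta_f$ have rank at most $2r+1$. The inertia group has no fixed
vector in $U$. Indeed, only $\gamma=-\beta$ gives a tame character, and it is
ramified because $\theta^2$ is non-trivial on the roots of unity of order prime to
$p$, while $\theta_\gamma^2$ is trivial there. Therefore
$$a(U)=\dim U-\sum_{\gamma\ne-\beta}v(\beta+\gamma)
=\dim U-v\bigl(h\beta^{h-1}f'(y)\bigr).$$
This number is odd, so $\eps(U,\psi_\xi)=-1$.
\end{proof}

\section{The Triviality of the Brauer Class}

We call a parameter \emph{ranked} if $\rho$ has a rank for each of its good summands
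$\rho S_a$.

\begin{prop}\label{trivial}
If $\phi$ and $\phi'$ are stable, generic and ranked, and $\dim\phi'$ is even, then
$c(\phi,\phi')=0$.
\end{prop}
\begin{proof}
By Proposition \ref{moves} we may discard the summands which are not good. All
parameters below are then tempered, hence generic. Consider the $\Gamma$-orbits of
the $\rho$ for which some $\rho S_a$ occurs in $\phi$ or $\phi'$. If all have rank
$0$, we are done by Proposition \ref{chars}. Otherwise let $\cO$ be one of maximal
rank, and let $\delta$ be given by Proposition \ref{partner} for one of its members.
By Lemma \ref{galois}(ii), $e(\rho,\delta)=1$ for every $\rho\in\cO$.

Let $a$ be the largest index occurring with $\cO$, and let $z$ be the sum of all the
summands $\rho S_a$ with $\rho\in\cO$. They lie in one of the two parameters and have
a common multiplicity $m$. Put $z_1=0$ if $a$ is odd, and $z_1=\delta^{\oplus m}$ if
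$a$ is even. If $x=\rho S_b$ is a summand of the other parameter with $\rho\in\cO$,
then $b<a$, and Lemma \ref{table} gives
$$e(x,z)=mb=e(x,z_1).$$
Let $z_2$ be the sum of the $x^*$, where $x$ runs over the distinct summands of the
other parameter with $e(x,z)\ne e(x,z_1)$. Then $z$ and $z_1\oplus z_2$ pair in the
same way with every summand of the other parameter. Both are stable and of even
dimension. By Proposition \ref{moves} we may replace $z$ by $z_1\oplus z_2$.

This lowers the largest index occurring with $\cO$, since $z_2$ involves only other
orbits which were already present. Any new orbit comes from $\delta$ and has smaller
rank. After finitely many steps $\cO$ has disappeared. The proposition follows by
induction on the maximal rank and on the number of orbits of that rank.
\end{proof}

\begin{cor}
Let $\pi$ be an irreducible representation of $\SO(V)$ or $\Or(V')$ whose parameter
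is generic and ranked. Then $\pi$ is realized over $\Q(\pi)$.
\end{cor}
\begin{proof}
Let $K$ be obtained from $\Q(\pi)$ by adjoining the cyclotomic $\Z_p$-extension. It
is a union of extensions of odd degree, so it suffices to prove that $[\pi]=0$ over
$K$. By Lemma \ref{galois}, the parameter and the label $\eta$ of $\pi$ are stable.
For $\Or(V')$ the label is only defined modulo $\dim$. But the good summands of odd
dimension are of the form $\chi S_b$, and $\Gamma$ fixes them, so any representative
$\eta$ is invariant.

The sum of the $x^*$ with $\eta(x)=1$ is a stable, ranked parameter of the opposite
type and of even dimension. By Lemma \ref{table}, and by \eqref{fund} in the case of
$\Or(V')$, the class $[\pi]$ is the value of $c$ on these two parameters. It
vanishes by Proposition \ref{trivial}.
\end{proof}

\section{Proof of the Main Theorem}

We first remove the assumption that the parameter is generic.

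\begin{prop}\label{general}
An irreducible representation $\pi$ of $\SO(V)$ or $\Or(V')$ with ranked parameter
is realized over $K=\Q(\pi)$.
\end{prop}
\begin{proof}
Let \eqref{std} be the standard representation of $\pi$. We may assume $k>0$. By
Lemma \ref{galois}, $\pi_0$ is stable and $\Gamma$ permutes the $\Delta_i$ and their
duals, with multiplicities. Choose a finite Galois extension $L/K$, containing
$\sqrt q$, over which $\pi_0$ and the $\Delta_i$ are realized.

Put $\Delta_{-i}=\Delta_i^\vee$. Numbering the repeated factors, we obtain an action
of $\Gal(L/K)$ on $\{\pm1,\dots,\pm k\}$ which commutes with change of sign and
satisfies $\sigma*\Delta_i=\Delta_{\sigma i}$. The field $L$ is countable, so we can
choose $z_1,\dots,z_k\in\C$ algebraically independent over it. Put $z_{-i}=z_i^{-1}$.
Let $\Gal(L/K)$ act on $L(z)$ by $\sigma z_i=z_{\sigma i}$, with fixed field $K'$.
Thus $K'$ is the function field of a torus $T$ over $K$.

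Let $\pi_z$ be obtained from \eqref{std} by twisting each $\Delta_i$ by the unramified
character with value $z_i$ at $\varpi$. Its parameter is generic and ranked, so
$\pi_z$ is irreducible. By construction it is fixed by $\Aut(\C/K')$. By the
Corollary it is realized over $K'$.

The order of vanishing at the identity of $T$ is a discrete valuation of $K'$,
unramified in $L(z)$. Its residue field $K''$ is the function field of the
projectivized tangent space, so it is purely transcendental over $K$. Choose a compact
open subgroup $J$ with $\pi^J\ne0$. Over the valuation ring of $L(z)$, the Hecke
module $\pi_z^J$ has a lattice whose reduction is the space of $J$-invariants of
\eqref{std}, with scalars extended. Intersecting this lattice with the $K'$-form of
$\pi_z^J$ gives a Hecke-stable lattice over the valuation ring of $K'$.

The reduction of the latter lattice is a Hecke module over $K''$. By the
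Brauer--Nesbitt theorem, $\pi^J$ occurs in it exactly once after extension of scalars.
As in Lemma \ref{brauer}(i), the class $[\pi]$ vanishes over $K''$. The Brauer group
of $K$ injects into that of $K''$, so $[\pi]=0$.
\end{proof}

If $\dim V\le2n+1$ and $p>n$, then the parameters for $V$ have dimension less than
$2p$. They are ranked by Lemma \ref{ranked}, and part (i) of the Main Theorem follows.
Tamely ramified parameters are ranked for every odd $p$.

For (ii), let $\pi$ be an irreducible representation of $\Mp(2n,F)$, and put
$K=\Q(\pi)(\sqrt p,\sqrt{-p})$. By the conservation relation [SZ], $\pi$ has a
non-zero theta lift to some $\Or(V)$, where $\dim V=2n+1$ if $\pi$ is genuine, and
where $V$ has dimension $2n+2$ and non-trivial discriminant if $\pi$ factors through
$\Sp(2n,F)$. Let $\Omega$ be the Weil representation of $\Mp(2n,F)\times\Or(V)$ on the
Schwartz space of $V^n$.

By [CM], this space has a form over $\Q(\sqrt p,\sqrt{-p})$ which is preserved by Rao's
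Weil operators for the ambient symplectic group. The elements of $\Or(V)$ act through
these operators. The elements of $\Mp(2n,F)$ act through scalar multiples of them, and
since this group is generated by commutators, it also preserves the form. Thus $\Omega$
is realized over $K$.

By Howe duality [GT] there is a unique irreducible $\pi'$ such that
$\Hom(\Omega,\pi\boxtimes\pi')\ne0$, and this space has dimension one. Uniqueness shows
that $\Q(\pi')\subseteq K$. Lemma \ref{brauer}(i) then gives
$$[\pi]+[\pi']=0.$$
The parameter of $\pi'$ is ranked. Indeed, by Lemma \ref{ranked} the only case to
consider is that of an irreducible representation of $W_F$ of dimension $2n+2$. Its
determinant is the discriminant character of $V$, so it has rank $2$. Proposition
\ref{general} gives $[\pi']=0$. Hence $[\pi]=0$, and $\pi$ is realized over $K$.
\qed

\begin{thebibliography}{AGRS}

\bibitem[AGRS]{AGRS} A.~Aizenbud, D.~Gourevitch, S.~Rallis and G.~Schiffmann,
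\emph{Multiplicity one theorems}, Ann. of Math. 172 (2010).

\bibitem[A]{A} J.~Arthur, \emph{The endoscopic classification of representations},
Amer. Math. Soc. Colloq. Publ. 61, 2013.

\bibitem[AG]{AG} H.~Atobe and W.~T.~Gan, \emph{On the local Langlands correspondence
and Arthur conjecture for even orthogonal groups}, Represent. Theory 21 (2017).

\bibitem[BH]{BH} C.~Bushnell and G.~Henniart, \emph{The essentially tame local
Langlands correspondence, I}, J. Amer. Math. Soc. 18 (2005).

\bibitem[CZ]{CZ} R.~Chen and J.~Zou, \emph{Local Langlands correspondence for even
orthogonal groups via theta lifts}, arXiv:2008.02632.

\bibitem[CM]{CM} G.~Cliff and D.~McNeilly, \emph{Realizing the local Weil
representation over a number field}, arXiv preprint, 2009.

\bibitem[C]{C} L.~Clozel, \emph{Motifs et formes automorphes}, in Automorphic forms,
Shimura varieties, and $L$-functions, I, Academic Press, 1990.

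\bibitem[D]{D} P.~Deligne, \emph{Les constantes des \'equations fonctionnelles des
fonctions $L$}, Lecture Notes in Math. 349, 1973.

\bibitem[GGP]{GGP} W.~T.~Gan, B.~Gross and D.~Prasad, \emph{Symplectic local root
numbers, central critical $L$-values, and restriction problems in the representation
theory of classical groups}, Ast\'erisque 346 (2012).

\bibitem[GT]{GT} W.~T.~Gan and S.~Takeda, \emph{A proof of the Howe duality
conjecture}, J. Amer. Math. Soc. 29 (2016).

\bibitem[G]{G} R.~Gow, \emph{Real representations of the finite orthogonal and
symplectic groups of odd characteristic}, J. Algebra 96 (1985).

\bibitem[H]{H} G.~Henniart, \emph{Sur la conjecture de Langlands locale pour
$\GL_n$}, J. Th\'eor. Nombres Bordeaux 13 (2001).

\bibitem[I]{I} H.~Ishimoto, \emph{The endoscopic classification of representations of
non-quasi-split odd special orthogonal groups for generic parameters}, Int. Math. Res.
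Not. (2024).

\bibitem[M]{M} C.~M{\oe}glin, \emph{Paquets stables des s\'eries discr\`etes
accessibles par endoscopie tordue; leur param\`etre de Langlands}, Contemp. Math. 614
(2014).

\bibitem[MVW]{MVW} C.~M{\oe}glin, M.-F.~Vign\'eras and J.-L.~Waldspurger,
\emph{Correspondances de Howe sur un corps $p$-adique}, Lecture Notes in Math. 1291,
1987.

\bibitem[MW]{MW} C.~M{\oe}glin and J.-L.~Waldspurger, \emph{La conjecture locale de
Gross--Prasad pour les groupes sp\'eciaux orthogonaux: le cas g\'en\'eral},
Ast\'erisque 347 (2012).

\bibitem[P1]{P1} D.~Prasad, \emph{A brief survey on the theta correspondence}, Contemp.
Math. 210 (1998).

\bibitem[P2]{P2} D.~Prasad, \emph{On the self-dual representations of a $p$-adic
group}, Int. Math. Res. Not. (1999).

\bibitem[PR]{PR} D.~Prasad and D.~Ramakrishnan, \emph{Self-dual representations of
division algebras and Weil groups: a contrast}, Amer. J. Math. 134 (2012).

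\bibitem[SZ]{SZ} B.~Sun and C.-B.~Zhu, \emph{Conservation relations for local theta
correspondence}, J. Amer. Math. Soc. 28 (2015).

\bibitem[S]{S} K.~Suzuki, \emph{Rationality of the local Jacquet--Langlands
correspondence for $\GL(n)$}, arXiv preprint, 2023.

\bibitem[T]{T} J.~Trias, \emph{On the rationality of the Weil representation and the
local theta correspondence}, arXiv:2601.16141.

\bibitem[W]{W} J.-L.~Waldspurger, \emph{La conjecture locale de Gross--Prasad pour les
repr\'esentations temp\'er\'ees des groupes sp\'eciaux orthogonaux}, Ast\'erisque 347
(2012).

\end{thebibliography}

\end{document}
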